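\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,allcolors=blue,linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CA}{\mathcal{C}_{\mathbb{A}}}
\newcommand{\CAt}{\widetilde{\mathcal{C}}_{\mathbb{A}}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
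\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{Equivariantisation as an Orbifold:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small The equivariantisation of a $G$-crossed ribbon category is known to be a generalised orbifold of its neutral component. We give a short proof. When bimodules are made to act on left modules, the axioms of the orbifold category become those of a bimodule endofunctor, and hence of a half-braiding. Dividing this half-braiding by the crossed braiding leaves an equivariant structure. Neither semisimplicity nor modularity is used.}
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

Let $S$ be a ring, and let $f\colon S\lra S$ be a map with
\begin{equation}\label{eq:ring}
f(uv)=f(u)\,v=u\,f(v)\,.
\end{equation}
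Setting $u=1$ shows that $f$ is multiplication by $x=f(1)$, and setting $v=1$ shows that $x$ is central. If $S$ is replaced by a monoidal category and the equalities by coherent isomorphisms, the same two substitutions produce an object of the Drinfeld centre, see \cite[Prop.\,7.13.8]{EGNO}.

This observation applies to the gauging of a finite group~$G$ in Reshetikhin--Turaev theory. The input is a $G$-crossed braided fusion category $\C_G^\times=\bigoplus_{g\in G}\C_g$ with a spherical structure, and there are two ways to proceed. One is to form the equivariantisation $(\C_G^\times)^G$. The other is to take the orbifold datum~$\A$ in $\C_e$ of \cite[Thm.\,5.1]{CRS}, called $\A_R$ in \cite{CH}, and form the ribbon category $(\C_e)_\A$ of \cite{MR}. The two results agree:

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
There is an equivalence of ribbon categories
\begin{equation}
F\colon(\C_G^\times)^G\stackrel{\cong}{\lra}(\C_e)_\A\,.
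\end{equation}

\medskip

This was conjectured in \cite[Rem.\,5.5]{CRS}, and proved independently by Carqueville and Haake \cite{CH} and by Heinrich, Plavnik, Runkel and Watkins \cite{HPRW}. Both the theorem and the functor~$F$ are theirs. In \cite[Sect.\,5]{CH}, the functor is given by string diagrams which are checked against the seven axioms of $(\C_e)_\A$. Fullness comes from a family of isomorphisms between the components of a bimodule, and essential surjectivity from a count of global dimensions; an inverse functor is also outlined. The constructive proof in \cite{HPRW} applies more generally to additive idempotent complete categories. Ours covers this generality as well.

\medskip

The argument has three steps.
\begin{enumerate}
\item Left modules over the algebra $A$ of~$\A$ form a category equivalent to $\C_G^\times$, and the remaining structure of $\A$ becomes the tensor product of $\C_G^\times$ (Section~\ref{sec:functors}). This is the only place where we compute with the associator of~$\A$.
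\item An object of $(\C_e)_\A$ thereby becomes an endofunctor $\Phi$ of $\C_G^\times$ with isomorphisms $\Phi(U\otimes V)\cong\Phi(U)\otimes V\cong U\otimes\Phi(V)$. As in \eqref{eq:ring}, this is a half-braiding on $\Phi(\one)$. It agrees with the crossed braiding on $\C_e$ (Proposition~\ref{prop:equiv}).
\item Such a half-braiding differs from the crossed braiding by a unique equivariant structure (Proposition~\ref{prop:centre}).
\end{enumerate}
Steps (ii) and (iii) are reversible, so they construct $F$ and prove it to be an equivalence at once. The two axioms involving duals then follow from pivotality, and the braidings are compared in one line.

The idea of passing through the centre is not new. That $(\C_e)_\A$ should be an enriched centre in the sense of \cite{KZ} was anticipated in \cite[Rem.\,1.3]{MR}. For modular $\C_e$, the introduction of \cite{HPRW} sketches a proof that compares two factorisations of Drinfeld centres, \cite[Thm.\,2]{CGPW} and \cite[Prop.\,7.4]{Mul}, and leaves a monoidal equivalence to be checked. This sketch is the closest relative of our argument, and the fact behind step~(i) is also pointed out in \cite{HPRW}. Step~(iii) is an elementary form of the first factorisation; arguments of its kind appear in \cite{ENO,GNN}. What we add is the direct identification in step~(ii), ribbon structure included, which makes both factorisation theorems and all finiteness assumptions unnecessary.

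In summary, we take from the literature only what is needed to state the theorem, namely the datum $\A$ and the two ribbon categories. No result of \cite{CH} or \cite{HPRW} on their comparison is used.

\section{Background and Reminders}

This section fixes notation. Section~\ref{sec:crossed} treats $G$-crossed categories, Section~\ref{sec:bimod} relative tensor products, and Section~\ref{sec:orb} the orbifold datum and its category.

\medskip

We write $XY$ for the tensor product of two objects. Formulas stated for homogeneous objects are extended additively. We suppress the coherence isomorphisms of monoidal and pivotal structures and of group actions, cf.\ \cite{Gal}. The duality maps are
\[
\ev_X\colon X^*X\to\one,\quad \coev_X\colon\one\to XX^*,\quad
\tev_X\colon XX^*\to\one,\quad \tcoev_X\colon\one\to X^*X\,.
\]

\subsection{$\boldsymbol{G}$-crossed Categories}\label{sec:crossed}

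Let $G$ be a finite group, and let $\B\equiv\C_G^\times=\bigoplus_g\C_g$ be an additive, idempotent complete $G$-crossed ribbon category \cite[Ch.\,VI]{Tur}. We put $\C:=\C_e$, and the letter $C$ always denotes an object of~$\C$. Thus $\B$ is pivotal, $G$ acts by pivotal functors $\rho_g$ with $\rho_h\rho_g=\rho_{gh}$, and there are natural isomorphisms $c_{X,U}\colon XU\lra U\rho_g(X)$ for $U\in\C_g$ such that
\begin{equation}\label{eq:hex}
c_{XY,U}=(c_{X,U}\otimes\id)\circ(\id_X\otimes c_{Y,U})\,,\qquad
c_{X,UV}=(\id_U\otimes c_{\rho_g(X),V})\circ(c_{X,U}\otimes\id_V)\,.
\end{equation}
We say that $X$ \textsl{passes over} $C$ when we apply $c_{X,C}\colon XC\lra CX$ or its inverse. No group action is involved in this case.

We assume that $|G|$ is invertible in $\End(\one)$. We also fix objects $m_g\in\C_g$ whose left and right dimensions equal an invertible scalar~$d_g$, together with square roots $\psi_g=d_g^{-1/2}$. For a faithfully graded spherical $G$-crossed braided fusion category over $\mathbb{C}$, which is the setting of \cite{CH}, any simple objects $m_g\in\C_g$ will do.

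The \textsl{equivariantisation} $\B^G$ consists of objects $X$ with isomorphisms $u_g\colon\rho_g(X)\lra X$ such that $u_h\circ\rho_h(u_g)=u_{gh}$. Its morphisms are those that intertwine the~$u_g$. It is a ribbon category whose tensor product and duality maps are those of~$\B$. The braiding of $(X,u)$ with $(Y,v)$ is $\sigma^u_Y$, where
\begin{equation}\label{eq:sigma}
\sigma^u_U:=(\id_U\otimes u_g)\circ c_{X,U}\colon XU\lra UX\qquad\text{for }U\in\C_g\,.
\end{equation}

\subsection{Bimodules}\label{sec:bimod}

Let $A$ be a $\Delta$-separable symmetric Frobenius algebra in~$\C$. Relative tensor products over $A$ are images of idempotents, and we describe maps between them by maps between the ordinary tensor products. In the multiplication of $A^{\otimes n}$, later factors pass over earlier ones. For an $(A,A^{\otimes n})$-bimodule $P$ we write $P\otimes_iQ$ for the product over its $i$-th right action, and $M\otimes_0P$ for the product over its left action.

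An iterated product of this kind is a planar rooted tree of factors. To write it down in~$\C$, one lists the factors so that each precedes those attached to it. Two such lists are identified by the following rule:
\begin{equation}\label{eq:rule}
\text{a factor on a later branch passes over a factor on an earlier branch.}
\end{equation}
For instance $(P\otimes_2Q)\otimes_1Q'\cong(P\otimes_1Q')\otimes_2Q$ via $c_{Q,Q'}$. In all these braids the strands lie at fixed heights, given by the depth-first order of the tree. Such a braid depends only on its permutation, so the identifications are coherent, and we usually suppress them.

The dual $P^*$ in $\C$ of a bimodule $P$ is also its two-sided dual as a bimodule \cite{CR}. The two bimodule evaluations are the unique bimodule maps whose composites with the counit are $\ev_P$ and $\tev_P$, respectively.

\subsection{The Orbifold Datum and Its Category}\label{sec:orb}

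The datum $\A=(A,T,\alpha,\overline\alpha,\psi,\phi)$ of \cite[Thm.\,5.1]{CRS} is as follows. The algebra is $A=\bigoplus_gA_g$ with $A_g=m_g^*m_g$. Its multiplication is $\id\otimes\tev_{m_g}\otimes\id$, its comultiplication is $d_g^{-1}\,\id\otimes\coev_{m_g}\otimes\id$, its unit is $\tcoev_{m_g}$, and its counit is $\varepsilon=d_g\,\ev_{m_g}$. It acts via $\tev_{m_g}$ on $m_g$ from the right and on $m_g^*$ from the left. The idempotent that defines $m_g\otimes_{A_g}m_g^*$ is $s_g\circ r_g$, where
\begin{equation}\label{eq:rs}
r_g:=\psi_g\,\tev_{m_g}\,,\qquad s_g:=\psi_g\,\coev_{m_g}\,,\qquad r_g\circ s_g=\id_\one\,.
\end{equation}
Hence $r_g$ is an isomorphism $m_g\otimes_{A_g}m_g^*\cong\one$.

The $(A,A\otimes A)$-bimodule $T$ is the sum of all $\chi_{g,h}=m_{gh}^*m_gm_h$. Here $A_{gh}$ acts on $m_{gh}^*$, the second right action is that of $A_h$ on $m_h$, and the first is that of $A_g$ on $m_g$ after $m_h$ has passed over it. The map $\alpha\colon T\otimes_2T\lra T\otimes_1T$ has components $\chi_{g,hk}\,\chi_{h,k}\lra\chi_{gh,k}\,\chi_{g,h}$ given by
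\begin{equation}\label{eq:alpha}
\big(\id\otimes c^{-1}_{m_k,\chi_{g,h}}\big)\circ
\big(\id_{m_{ghk}^*}\otimes\coev_{m_{gh}}\otimes\id_{m_g}\otimes\tev_{m_{hk}}\otimes\id_{m_hm_k}\big)\,.
\end{equation}
Finally $\psi=\bigoplus_g\psi_g\,\id_{A_g}$ and $\phi^2=1/|G|$.\footnote{Our $\phi^2$ is called $\phi$ in \cite{HPRW}.} We will not need~$\overline\alpha$.

\medskip

We state the definition of $\CA$ with all insertions of $\psi$ absorbed into the structure maps; Remark~\ref{rem:dictionary} translates back. On a product of two bimodules over $A$, let $\psi$ act on the copy of $A$ that is contracted, and put
\[
a:=\psi\circ\alpha\circ\psi\,.
\]
So $a$ is \eqref{eq:alpha} with $s_{gh}$ and $r_{hk}$ in place of $\coev_{m_{gh}}$ and $\tev_{m_{hk}}$. Let $\ev^\psi$, $\coev^\psi$, $\tev{}^\psi$, $\tcoev{}^\psi$ be the duality maps of a bimodule, multiplied by $\psi$ on the contracted algebra and by $\psi^{-1}$ on the other one. On $A\otimes A$ we use $\psi\otimes\psi$. These maps again satisfy the zigzag identities. The bubble axiom (O8) of the orbifold datum says that
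\begin{equation}\label{eq:bubble}
\tev{}^\psi_T\circ\coev^\psi_T=\phi^{-2}\,\id_A\,.
\end{equation}

\begin{definition}[{\cite[Sect.\,3]{MR}}]\label{def:CA}
An object of $\CA$ is an $(A,A)$-bimodule $M$ with two $(A,A\otimes A)$-bimodule isomorphisms $t_i\colon M\otimes_0T\lra T\otimes_iM$, its \textsl{crossings}, subject to the following conditions. First,
\begin{align}
a\circ t_1&=t_1\circ t_1\circ a\,,\tag{T1}\label{T1}\\
a\circ t_1\circ t_2&=t_2\circ t_1\circ a\,,\tag{T2}\label{T2}\\
a\circ t_2\circ t_2&=t_2\circ a\tag{T3}\label{T3}
\end{align}
as maps $M\otimes_0(T\otimes_2T)\lra(T\otimes_1T)\otimes_jM$ for $j=1,2,3$, respectively. Here $t_i$ always acts on $M$ and the copy of $T$ attached to it. Second, for $i=1,2$ the maps
\begin{equation}\tag{T6/7}\label{T67}
\begin{aligned}
t_i^\sharp&:=(\ev^\psi_M\otimes\id)\circ(\id\otimes t_i^{-1}\otimes\id)\circ(\id\otimes\coev^\psi_M)\colon M^*\otimes_0T\lra T\otimes_iM^*,\\
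t_i^\flat&:=(\id\otimes\tev{}^\psi_M)\circ(\id\otimes t_i\otimes\id)\circ(\tcoev{}^\psi_M\otimes\id)\colon T\otimes_iM^*\lra M^*\otimes_0T
\end{aligned}
\end{equation}
are mutually inverse. Morphisms are bimodule maps that commute with the crossings.

The tensor product is $M\otimes_AN$ with crossings $(t_i^M\otimes\id)\circ(\id\otimes t_i^N)$, and the unit is $A$ with the canonical isomorphisms as crossings. The dual of $(M,t_i)$ is $(M^*,t_i^\sharp)$, with the $\psi$-weighted duality maps. The braiding is
\begin{equation}\label{eq:braiding}
c^\A_{M,N}:=\phi^2\,\tr_T(b_{M,N})\,,\qquad
b_{M,N}:=(t_2^M)^{-1}\circ(t_1^N)^{-1}\circ t_2^M\circ t_1^N\,,
\end{equation}
where $b_{M,N}$ maps $M\otimes_AN\otimes_0T$ to $N\otimes_AM\otimes_0T$, and $\tr_T$ closes the $T$-strand to the right with $\coev^\psi_T$ and $\tev{}^\psi_T$.
\end{definition}

\begin{remark}\label{rem:dictionary}
In \cite{MR,CH,HPRW} the crossings are maps $\tau_i,\overline\tau_i$. Their axioms (T4) and (T5) say that
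\[
t_i:=\psi\circ\tau_i\circ\psi\qquad\text{has inverse}\qquad\psi\circ\overline\tau_i\circ\psi\,,
\]
while (T6) and (T7) say the same after the strands are bent, which is \eqref{T67}. Their (T1)--(T3) are the relations above for $\alpha$ and $\tau_i$, with $\psi^2$ on each copy of $A$ that is contracted only at an intermediate stage. Multiplying by $\psi$ on the copies contracted in the source and in the target gives our form. The same substitution absorbs the $\psi$-insertions in the tensor product and the unit. Written in terms of $\tau_i$ and $\overline\tau_i$, formula \eqref{eq:braiding} is the diagram in which $M$ and $N$ traverse the two hemispheres of a bubble. It carries $\psi^2$ on the four faces of the bubble and $\psi$ on the two outer faces between $M$ and~$N$.
\end{remark}

We write $\CAt$ for the category defined like $\CA$ but without \eqref{T67}. It is monoidal by the same formulas, since \eqref{T1}--\eqref{T3} for $M\otimes_AN$ follow by stacking those for $M$ and~$N$. It contains $\CA$ as a full monoidal subcategory.

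\section{From Bimodules to Functors}\label{sec:functors}

Here we carry out step~(i). Section~\ref{sec:general} replaces bimodules by functors on the category ${}_A\C$ of left $A$-modules, and Section~\ref{sec:special} computes these functors for the datum~$\A$.

\subsection{General Case}\label{sec:general}

An $(A,A^{\otimes n})$-bimodule $P$ defines a functor of $n$ left modules,
\[
P(K_1,\dots,K_n):=P\otimes_{A^{\otimes n}}(K_1\cdots K_n)\in{}_A\C\,.
\]
Letting $K_{i+1}\cdots K_n$ pass over $C$ gives isomorphisms
\[
\ell_i\colon P(K_1,\dots,K_iC,\dots,K_n)\lra P(K_1,\dots,K_n)\,C\,.
\]
These are instances of rule \eqref{eq:rule}, with $C$ attached to~$K_i$. We call a natural transformation between two such functors \textsl{$\C$-linear} if it commutes with all~$\ell_i$.

The functor of $P\otimes_iQ$ is obtained by substituting that of $Q$ into the $i$-th argument of that of~$P$, because both are given by the same tree. By the coherence of \eqref{eq:rule}, this is compatible with bimodule maps and with the $\ell_i$, and reorderings of factors become identities. We need the following Eilenberg--Watts lemma, whose case $n=1$ is standard \cite[Sect.\,7.11]{EGNO}.

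\begin{lemma}\label{lem:EW}
The assignment $f\longmapsto f\otimes_{A^{\otimes n}}\id$ is a bijection from $(A,A^{\otimes n})$-bimodule maps $P\lra Q$ to $\C$-linear natural transformations between the associated functors.
\end{lemma}

\begin{proof}
It is injective since $P(A,\dots,A)=P$. Given a $\C$-linear transformation $\nu$, consider the left module map $f:=\nu_{A,\dots,A}\colon P\lra Q$. The isomorphism $\ell_i$ identifies $P(A,\dots,AA,\dots,A)$ with $PA$, and the component of $\nu$ there with $f\otimes\id_A$. It identifies the map induced by the multiplication $AA\lra A$ with the $i$-th right action. So $f$ is a bimodule map by naturality of~$\nu$.

Now $\nu$ and $f\otimes_{A^{\otimes n}}\id$ agree on $(A,\dots,A)$, hence by $\C$-linearity on all free modules $(AC_1,\dots,AC_n)$. As $A$ is separable, every module is a retract of a free one, so they agree everywhere.
\end{proof}

\subsection{The $\boldsymbol{G}$-crossed Case}\label{sec:special}

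Define $L\colon\B\lra{}_A\C$ by $L(U):=m_g^*U$ for $U\in\C_g$, so that $L(UC)=L(U)C$. For $U\in\C_g$ and $V\in\C_h$, let $J_{U,V}\colon T\big(L(U),L(V)\big)\lra L(UV)$ be given by
\begin{equation}\label{eq:J}
m_{gh}^*\,m_gm_h\,L(U)L(V)
\xrightarrow{\;c_{m_h,L(U)}\;}
m_{gh}^*\,(m_gm_g^*)\,U\,(m_hm_h^*)\,V
\xrightarrow{\;r_g,\ r_h\;}
m_{gh}^*\,UV\,.
\end{equation}

\begin{lemma}\label{lem:L}
The functor $L$ is an equivalence, and $J$ is a natural isomorphism. Under $L$ and $J$, the functor of $T$ becomes the tensor product of $\B$, and
\begin{enumerate}
\item $a$ becomes the identity of $UVW$;
\item $\ell_2$ becomes the identity of $UVC$, and $\ell_1$ becomes $\id_U\otimes c_{V,C}^{-1}\colon UCV\lra UVC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m_g\otimes_{A_g}m_g^*\cong\one$ and $m_g^*m_g=A_g$, the functor $K\longmapsto\bigoplus_gm_g\otimes_{A_g}K$ is inverse to~$L$. The first arrow in \eqref{eq:J} turns the product over $A_g\otimes A_h$ into two copies of the form $m\otimes_Am^*$, so $J$ is invertible by \eqref{eq:rs}.

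(i) For $U,V,W$ of degrees $g,h,k$, the claim is that
\[
J_{UV,W}\circ T(J_{U,V},\id)\circ a=J_{U,VW}\circ T(\id,J_{V,W})
\]
as maps out of $\chi_{g,hk}\,\chi_{h,k}\,L(U)L(V)L(W)$. Let
\[
\Pi\colon m_{ghk}^*\,m_gm_hm_k\,L(U)L(V)L(W)\lra L(UVW)
\]
pass $m_hm_k$ over $L(U)$, then $m_k$ over $L(V)$, and then apply $r_g$, $r_h$ and $r_k$. We show that both sides are $r_{hk}$ followed by~$\Pi$.

On the right, $\chi_{h,k}$ passes over $L(U)$ by \eqref{eq:rule}, and $m_{hk}$ does so in $J_{U,VW}$. By naturality of $c$ we may apply $r_{hk}$ before these crossings, and what remains is~$\Pi$.

On the left, $m_k$ passes over $L(UV)$ in $J_{UV,W}$. By naturality it may instead pass over $\chi_{g,h}L(U)L(V)$ before $J_{U,V}$ is applied. Its crossing with $\chi_{g,h}$ then cancels the inverse braiding in~$a$, and the map $r_{gh}$ in $J_{UV,W}$ cancels the map $s_{gh}$ in~$a$. What remains is $r_{hk}$ followed by~$\Pi$.

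(ii) The first claim is $J_{U,VC}=J_{U,V}\otimes\id_C$, which is clear. In $J_{UC,V}\circ\ell_1^{-1}$, all of $m_hm_h^*V$ passes over~$C$. Applying $r_h$ first, we obtain $L(\id_U\otimes c_{V,C})\circ(J_{U,V}\otimes\id_C)$.
\end{proof}

From now on we identify ${}_A\C$ with $\B$. An $(A,A)$-bimodule $M$ then gives an endofunctor $\Phi$ of $\B$ with isomorphisms $\Phi(UC)\cong\Phi(U)C$. By Lemmas~\ref{lem:EW} and~\ref{lem:L}, crossings on $M$ are the same as $\C$-linear natural isomorphisms
\[
t_1(U,V)\colon\Phi(UV)\lra\Phi(U)V\,,\qquad t_2(U,V)\colon\Phi(UV)\lra U\Phi(V)\,,
\]
and \eqref{T1}--\eqref{T3} are equivalent to
\begin{align}
t_1(U,VW)&=\big(t_1(U,V)\otimes\id_W\big)\circ t_1(UV,W)\,,\label{F1}\\
\big(\id_U\otimes t_1(V,W)\big)\circ t_2(U,VW)&=\big(t_2(U,V)\otimes\id_W\big)\circ t_1(UV,W)\,,\label{F2}\\
\big(\id_U\otimes t_2(V,W)\big)\circ t_2(U,VW)&=t_2(UV,W)\,.\label{F3}
\end{align}
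These are the coherence conditions for the categorical version of \eqref{eq:ring}.

\section{Comparing Equivariantisation and Orbifolding}

In Section~\ref{sec:half} we describe $\B^G$ by half-braidings. In Section~\ref{sec:F} we do the same for $\CAt$, which produces~$F$. Duals and braidings are compared in Section~\ref{sec:proof}.

\subsection{Equivariant Objects as Half-braidings}\label{sec:half}

Let $\Z$ be the full monoidal subcategory of the Drinfeld centre of $\B$ whose objects are pairs $(X,\sigma)$ with natural isomorphisms $\sigma_U\colon XU\lra UX$ such that
\begin{equation}\label{eq:Z}
\sigma_{UV}=(\id_U\otimes\sigma_V)\circ(\sigma_U\otimes\id_V)\,,\qquad
\sigma_C=c_{X,C}\quad\text{for }C\in\C\,.
\end{equation}

\begin{proposition}\label{prop:centre}
The assignment $(X,u)\longmapsto(X,\sigma^u)$ of \eqref{eq:sigma} is an isomorphism of monoidal categories $\B^G\lra\Z$.
\end{proposition}

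\begin{proof}
The unit $\one$ is a retract of $m_g^*m_g$, so $m_g\otimes(-)$ is faithful and reflects isomorphisms. In particular $\sigma^u$ determines~$u$. For any family of maps $u_g\colon\rho_g(X)\lra X$, and for $U\in\C_g$ and $V\in\C_h$, naturality of $c$ and \eqref{eq:hex} give
\[
(\id_U\otimes\sigma^u_V)\circ(\sigma^u_U\otimes\id_V)=\big(\id_{UV}\otimes(u_h\circ\rho_h(u_g))\big)\circ c_{X,UV}\,.
\]
Hence $\sigma^u$ is invertible and satisfies the first condition in \eqref{eq:Z} iff $u$ is an equivariant structure. In that case $u_e=\id$, which is the second condition. By naturality of $c$, a map intertwines $\sigma^u$ and $\sigma^v$ iff it intertwines $u$ and~$v$. The first identity in \eqref{eq:hex} shows that tensor products are preserved.

It remains to see that every $(X,\sigma)\in\Z$ arises in this way. For $U\in\C_g$ put
\[
\nu_U:=\sigma_U\circ c_{X,U}^{-1}\colon U\rho_g(X)\lra UX\,.
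\]
This is natural in $U$, and $\nu_{CU}=\id_C\otimes\nu_U$ by \eqref{eq:hex} and \eqref{eq:Z}. Writing $m=m_g$, define
\[
u_g:=d_g^{-1}\,(\ev_m\otimes\id)\circ(\id_{m^*}\otimes\nu_m)\circ(\tcoev_m\otimes\id)\,.
\]
Since $Um^*$ lies in $\C$, we find
\[
\id_U\otimes u_g=d_g^{-1}\,(\id_U\otimes\ev_m\otimes\id)\circ\nu_{Um^*m}\circ(\id_U\otimes\tcoev_m\otimes\id)=\nu_U\,,
\]
where the last step is naturality of $\nu$ and $\ev_m\circ\tcoev_m=d_g$. Thus $\sigma=\sigma^u$.
\end{proof}

\subsection{Construction of the Functor}\label{sec:F}

For $X=\bigoplus_gX_g\in\B$, consider the $(A,A)$-bimodule
\begin{equation}\label{eq:F}
F(X):=\bigoplus_{g,h\in G}m_g^*\,X_{gh^{-1}}\,m_h\,,
\end{equation}
and for a morphism $f$ let $F(f):=\bigoplus_{g,h}\id\otimes f_{gh^{-1}}\otimes\id$. Applying the maps $r_h$ to the two adjacent factors $m_hm_h^*$ gives isomorphisms
\[
F(X)\otimes_AL(U)\cong L(XU)\,,\qquad F^2_{X,Y}\colon F(X)\otimes_AF(Y)\stackrel{\cong}{\lra}F(XY)\,.
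\]
We also set $F^0:=\psi^{-1}\colon A\lra F(\one)$. The first isomorphism identifies the endofunctor of $F(X)$ with $X\otimes(-)$, and its map $\ell_1$ with the identity. Under this identification $F(f)$ becomes $f\otimes\id$. The map $F^2$ becomes the identity, because in both ways of going from $F(X)\otimes_AF(Y)\otimes_AL(U)$ to $L(XYU)$ the same two maps $r$ are applied. So does $F^0$, because its factor $\psi_h^{-1}$ cancels the one in~$r_h$. In particular $(F,F^2,F^0)$ is a monoidal functor from $\B$ to $(A,A)$-bimodules.

\begin{proposition}\label{prop:equiv}
Equipping $F(X)$ with the crossings
\begin{equation}\label{eq:crossings}
t_1(U,V)=\id_{XUV}\,,\qquad t_2(U,V)=\sigma_U\otimes\id_V
\end{equation}
defines a monoidal equivalence $F\colon\Z\lra\CAt$.
\end{proposition}

\begin{proof}
\textsl{Objects with $t_1=\id$.} On $F(X)$, the identity $t_1=\id$ is $\C$-linear and satisfies \eqref{F1}. We determine all $t_2$ that complete it to an object of~$\CAt$.

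Condition \eqref{F2} reads $t_2(U,VW)=t_2(U,V)\otimes\id_W$. It holds iff $t_2(U,V)=\sigma_U\otimes\id_V$ for a natural isomorphism $\sigma$, namely $\sigma_U=t_2(U,\one)$. Such a $t_2$ is $\C$-linear in~$V$. Condition \eqref{F3} is then the first half of \eqref{eq:Z}, and it implies $\sigma_\one=\id$. By Lemma~\ref{lem:L}(ii), $\C$-linearity in $U$ means
\[
(\id_U\otimes c_{XV,C}^{-1})\circ(\sigma_{UC}\otimes\id_V)=(\sigma_U\otimes\id_{VC})\circ(\id_{XU}\otimes c_{V,C}^{-1})\,.
\]
For $U=V=\one$ this is $\sigma_C=c_{X,C}$. Conversely, it follows from \eqref{eq:Z} and the first identity in \eqref{eq:hex}. So the possible $t_2$ are exactly those in \eqref{eq:crossings} with $(X,\sigma)\in\Z$.

\textsl{Essential surjectivity.} Let $(M,t_1,t_2)\in\CAt$ have endofunctor $\Phi$, and put $X:=\Phi(\one)$. The natural isomorphism $\xi_V:=t_1(\one,V)\colon\Phi(V)\lra XV$ is $\C$-linear. By Lemma~\ref{lem:EW} it comes from a bimodule isomorphism $M\cong F(X)$. Condition \eqref{F1} for $U=\one$ reads
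\[
\xi_{VW}=(\xi_V\otimes\id_W)\circ t_1(V,W)\,.
\]
Hence transporting the crossings along $\xi$ turns $t_1$ into the identity, and the first part applies.

\textsl{Full faithfulness.} By Lemma~\ref{lem:EW}, a bimodule map $F(X)\lra F(Y)$ is a $\C$-linear natural transformation $\nu_U\colon XU\lra YU$. It commutes with $t_1$ iff $\nu_{UV}=\nu_U\otimes\id_V$. This holds iff $\nu=f\otimes\id$ for a necessarily unique $f\colon X\lra Y$, namely $f=\nu_\one$. It then commutes with $t_2$ iff $f$ commutes with the half-braidings.

\textsl{Monoidality.} Under $F^2$, the crossings of $F(X,\sigma)\otimes_AF(Y,\sigma')$ become $t_1=\id$ and
\[
t_2(U,V)=\big((\sigma_U\otimes\id_Y)\circ(\id_X\otimes\sigma'_U)\big)\otimes\id_V\,.
\]
These are the crossings of the image of $(X,\sigma)\otimes(Y,\sigma')$. Under $F^0$, the crossings of $A$ become identities, as are those of~$F(\one)$.
\end{proof}

Composing with Proposition~\ref{prop:centre} gives a monoidal equivalence $\B^G\lra\CAt$, which we also call~$F$.

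\begin{theorem}\label{thm:main}
Let $\C_G^\times$ be a $G$-crossed ribbon category as in Section~\ref{sec:crossed}, for example a faithfully graded spherical $G$-crossed braided fusion category. Then $F$ is an equivalence of ribbon categories
\[
F\colon(\C_G^\times)^G\stackrel{\cong}{\lra}(\C_e)_\A\,.
\]
\end{theorem}

\subsection{Proof of the Theorem}\label{sec:proof}

We have to show that $F$ takes values in $\CA\subset\CAt$ and preserves duality maps and braidings. It then also preserves twists, which are composed of these.

\subsubsection[$F$ is Pivotal]{$\boldsymbol{F}$ is Pivotal}

Let $(X,u)\in\B^G$ and $M=F(X)$. The dual of the summand $m_g^*X_{gh^{-1}}m_h$ is $m_h^*X_{gh^{-1}}^*m_g$, so $M^*=F(X^*)$ as bimodules. Let
\[
w\colon\big(m_h^*X_{gh^{-1}}^*m_g\big)\big(m_g^*X_{gh^{-1}}m_h\big)\lra A_h
\]
apply $\tev_{m_g}$ and then $\ev_X$. This is a balanced bimodule map with $\varepsilon\circ w=d_h\,\ev_M$. The bimodule evaluation is therefore $\psi_h^2\,w$ on this summand, and
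\[
\ev^\psi_M=\psi_g\psi_h^{-1}\cdot\psi_h^2\,w=\psi_h\psi_g\,w=(F^0)^{-1}\circ F(\ev_X)\circ F^2_{X^*,X}\,.
\]
On all other summands both sides vanish. Exchanging $X$ and $X^*$ gives the same statement for $\tev{}^\psi_M$. The coevaluations are determined by the zigzag identities, so $F$ preserves all four duality maps.

In particular $\ev^\psi_M$ and $\tev{}^\psi_M$ are morphisms in $\CAt$, if $M^*$ carries the crossings $t_i'$ of $F(X^*)$. This means that
\begin{align*}
(\id_T\otimes\ev^\psi_M)\circ(t_i'\otimes\id_M)&=(\ev^\psi_M\otimes\id_T)\circ(\id_{M^*}\otimes t_i^{-1})\,,\\
(\tev{}^\psi_M\otimes\id_T)\circ\big(\id_M\otimes(t_i')^{-1}\big)&=(\id_T\otimes\tev{}^\psi_M)\circ(t_i\otimes\id_{M^*})\,.
\end{align*}
By the zigzag identities, these equations say $t_i'=t_i^\sharp$ and $(t_i')^{-1}=t_i^\flat$. So \eqref{T67} holds for $F(X)$, and $F(X^*)$ is its dual in~$\CA$. Therefore $F\colon\B^G\lra\CA$ is a pivotal monoidal equivalence.

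\subsubsection[$F$ is Braided]{$\boldsymbol{F}$ is Braided}

Let $M=F(X,u)$, $N=F(Y,v)$ and $\sigma=\sigma^u$. We evaluate the map $b_{M,N}$ of \eqref{eq:braiding} on a pair $(U,V)$. The two factors $(t_1^N)^{\pm1}$ are identities, and the other two give
\[
(\id_Y\otimes\sigma_U^{-1}\otimes\id_V)\circ(\sigma_{YU}\otimes\id_V)\stackrel{\eqref{eq:Z}}{=}\sigma_Y\otimes\id_{UV}\,.
\]
By Lemma~\ref{lem:EW} we conclude that $b_{M,N}=\beta\otimes_0\id_T$ with $\beta:=(F^2_{Y,X})^{-1}\circ F(\sigma_Y)\circ F^2_{X,Y}$. The bubble axiom \eqref{eq:bubble} now yields
\[
c^\A_{M,N}=\phi^2\,\tr_T(\beta\otimes_0\id_T)=\beta\,.
\]
Since $\sigma_Y$ is the braiding of $\B^G$, the functor $F$ is braided. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The proof did not need the crossings of $F(X,u)$ as morphisms in $\C$, but they can be read off from \eqref{eq:J} and \eqref{eq:crossings}. On the summand $(m_{xgh}^*X_xm_{gh})\,\chi_{g,h}$, both $\tau_1$ and $\tau_2$ begin with $\tev_{m_{gh}}$, which leads to $m_{xgh}^*X_xm_gm_h$. Then $\tau_1$ inserts $\coev_{m_{xg}}$ in front of $X_x$ and passes $m_h$ over $m_{xg}^*X_xm_g$. The map $\tau_2$ instead applies $\sigma^u_{m_g}$ and inserts $\coev_{m_{g^{-1}xgh}}$ behind~$m_g$. Together with \eqref{eq:F}, $F^2$ and $F^0$, this recovers the explicit functor of \cite[Sect.\,5.2]{CH}.
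\end{remark}

\begin{remark}
If $\C_G^\times$ is fusion and $\C_e$ is modular, then $(\C_G^\times)^G$ is modular, and $F$ is an equivalence of modular fusion categories. By \cite{CMRSS}, the $\A$-orbifold of the Reshetikhin--Turaev theory of $\C_e$ is then the Reshetikhin--Turaev theory of $(\C_G^\times)^G$.
\end{remark}

\end{document}
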